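\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sB}{\mathscr{B}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newtheorem{exmp}{Example}[section]

\begin{document}

\title[An elementary proof of Takeda's theorem]{An Elementary Proof of Takeda's Theorem on Quasi-Stationary Distributions for Symmetric Markov Processes with Tightness Property}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Takeda showed that an explosive symmetric Markov process has exactly one quasi-stationary distribution if it is irreducible, strong Feller and tight. We give a short self-contained proof, which includes the existence, boundedness and integrability of the ground state. Its main tools are the spectral theorem and Dini's theorem. No compact operator, fixed point theorem or ergodic theorem is needed.
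\end{abstract}

\maketitle

\section{Introduction}

Let $X=(\Omega,X_t,\bP_x,\zeta)$ be a Markov process with lifetime $\zeta$ on a locally compact separable metric space $E$, symmetric with respect to a Radon measure $m$ of full support. Such a symmetric Markov process (SMP) belongs to \emph{Class (T)} if it is irreducible and strong Feller, and if its $1$-resolvent $R_1$ is tight, meaning that $\sup_{x}R_11_{K^c}(x)$ can be made arbitrarily small by the choice of a compact set $K$. A \emph{quasi-stationary distribution} (QSD) of $X$ is a probability measure $\nu$ on $E$ with
\begin{equation}\label{qsd}
\bP_\nu(X_t\in B\mid t<\zeta)=\nu(B),\qquad t\ge0,\ B\in\sB(E).
\end{equation}
Takeda \cite[Theorem 3.1]{T-Q} proved that an explosive SMP in Class (T) has exactly one QSD, namely
\begin{equation}\label{nu}
\nu^{\phi_0}(B)=\frac{\int_B\phi_0\,dm}{\int_E\phi_0\,dm},
\end{equation}
where $\phi_0$ is the ground state. Our purpose is to prove this theorem, together with all the properties of $\phi_0$ on which it rests, directly from the definition of Class (T) (Theorem \ref{main}).

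The difficulty is that $m(E)$ may be infinite and the semigroup need not be ultracontractive, so that an $L^2$-eigenfunction is not obviously integrable or bounded. In \cite{T-Q}, the existence of $\phi_0$ is taken from a compact embedding theorem \cite{T-G}, and its boundedness from \cite{T-C}. Integrability is derived by means of the $L^p$-independence of Feynman--Kac growth bounds \cite{CKK} and extended Schr\"odinger spaces \cite{T-I}. Uniqueness is obtained by applying Fukushima's ergodic theorem \cite{F} to the ground state transform of $X$.

Related results are based on other forms of compactness. Matsuura \cite{M} proves compactness of the semigroup on $L^1$ and $L^\infty$ under a stronger tightness condition and a local compactness condition. Kaleta and Schilling \cite{KS} treat compact ultracontractive semigroups. For processes that need not be symmetric, QSDs are obtained from quasi-compactness in \cite{GNW}, \cite{BCOV2} and \cite{V}. The work closest in outline to ours is that of Bena\"im, Champagnat, O\c{c}afrain and Villemonais \cite{BCOV}, on Feller processes killed on leaving a relatively compact set. They get existence from Tychonov's fixed point theorem, and uniqueness from irreducibility and a positive eigenfunction of the Green operator, supplied for instance by the Krein--Rutman theorem. The shortest way we know to adapt these methods to Class (T) is as follows. One shows that $R_1^3$ is compact in the supremum norm, using the Arzel\`a--Ascoli theorem and the theorem that a product of two strong Feller kernels is ultra-Feller. One then checks that the spectral radius is positive, applies the Krein--Rutman theorem, and identifies the eigenvalue with the top of the $L^2$-spectrum. After that, integrability and uniqueness remain to be proved.

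We avoid this machinery by solving an inequality instead of an equation. Let $T$ be the positive multiple of $R_1$ whose $L^2$-norm is one, and put
\[
g=\limsup_{n\to\infty}\frac{1+T1+\dots+T^{n-1}1}{\|1+T1+\dots+T^{n-1}1\|_\infty}.
\]
This is a pointwise upper limit, so there is no convergence to prove, and $0\le g\le1$ by construction. It satisfies $g\le Tg$, and Dini's theorem shows that it is non-trivial (Lemma \ref{sub}). A geometric series shows that it is integrable (Lemma \ref{int}). Since $T$ is an $L^2$-contraction, the inequality $g\le Tg$ must then be an equality almost everywhere, and we have found the ground state.

Several ingredients are borrowed. Normalizing a divergent Neumann series is a classical device of Krein--Rutman theory; see \cite{FGM} for that theory and its history. The norm estimate in Lemma \ref{sub} is Schur's test, and Dini's theorem is commonly used together with the strong Feller property, for example in \cite{M}. Lemma \ref{int} is an elementary counterpart of \cite[Lemmas 3.3 and 3.4]{T-Q}, where $\phi_0$ is written as a potential of $1_K\phi_0$ and integrated by symmetry. The uniqueness part is the usual Perron--Frobenius argument with positive parts (cf.\ \cite[Section XIII.12]{RS}). What we have not found in the literature is the construction of the ground state just described. None of the results quoted in this introduction is assumed below.

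\section{Ground states of SMPs}

In this section we construct $\phi_0$. As usual, $X$ has right-continuous paths and starts from $x$ under $\bP_x$; in particular $\bP_x(\zeta>0)=1$. We write
\[
p_tf(x)=\bE_x(f(X_t);\,t<\zeta),\qquad R_1f(x)=\int_0^\infty e^{-t}p_tf(x)\,dt.
\]
Symmetry means that $\int_Ef\,p_th\,dm=\int_Eh\,p_tf\,dm$ for Borel functions $f,h\ge0$, and the same identity then holds for $R_1$. The process is \emph{explosive} if $p_t1\not\equiv1$ for some $t>0$. The norm $\|\cdot\|_\infty$ is the supremum over all points of $E$, and ``a.e.'' refers to $m$. We assume that $X$ is in Class (T), that is:

\begin{itemize}
\item[\textbf{(I)}] (\textbf{Irreducibility}) Let $B$ be a Borel set such that $p_t(1_Bf)=1_Bp_tf$ a.e.\ for all $t>0$ and all bounded Borel $f\in L^2(E;m)$. Then $m(B)=0$ or $m(B^c)=0$.
\item[\textbf{(II)}] (\textbf{Strong Feller Property}) $p_tf$ is continuous whenever $t>0$ and $f$ is a bounded Borel function.
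\item[\textbf{(III)}] (\textbf{Tightness}) $\inf\{\|R_11_{K^c}\|_\infty : K\text{ compact}\}=0$.
\end{itemize}

If $m(B)=0$ and $t>0$, then $p_t1_B$ vanishes a.e.\ by symmetry, and hence everywhere by (II) and the full support of $m$. Thus
\begin{equation}\label{ac}
p_t(x,\cdot)\ll m,\qquad t>0,\ x\in E.
\end{equation}

Let $A$ be the self-adjoint generator of $p_t$ on $L^2(E;m)$, and let $\cE(u,u)=\|(-A)^{1/2}u\|_2^2$ be the Dirichlet form, with domain $\cD(\cE)$ (\cite[Sections 1.3 and 1.4]{FOT}). The bottom of the spectrum of $-A$ is
\[
\lambda_0=\inf\{\cE(u,u) : u\in\cD(\cE),\ \|u\|_2=1\}\in[0,\infty),
\]
and a minimizer is called a \emph{ground state}. Define the kernel
\[
T=(1+\lambda_0)R_1 .
\]
On $L^2(E;m)$ it acts as $(1+\lambda_0)(1-A)^{-1}$. By the spectral theorem, $T$ is an $L^2$-contraction whose spectrum contains $1$, and for a unit vector $u\in L^2(E;m)$,
\begin{equation}\label{spec}
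Tu=u\iff u\text{ is a ground state}\iff p_tu=e^{-\lambda_0t}u\ \text{ for all }t>0.
\end{equation}
Moreover $T1\le1+\lambda_0$, and $T$ maps bounded Borel functions to continuous functions by (II) and dominated convergence. Using (III), we fix once and for all a compact set $K$ such that
\begin{equation}\label{K}
T1_{K^c}\le\tfrac12\quad\text{on }E.
\end{equation}

\begin{lem}\label{sub}
There is a Borel function $g:E\to[0,1]$ such that $g\le Tg$ on $E$ and $Tg\not\equiv0$.
\end{lem}

\begin{proof}
Put $S_n=I+T+\dots+T^{n-1}$ and $M_n=\|S_n1\|_\infty<\infty$. Since $S_n$ is a symmetric kernel, the Cauchy--Schwarz inequality gives, for $u\in L^2(E;m)$,
\[
\int_E(S_nu)^2dm\le M_n\int_ES_n(u^2)\,dm=M_n\int_Eu^2\,S_n1\,dm\le M_n^2\|u\|_2^2 .
\]
As $1$ is in the $L^2$-spectrum of $T$, the number $n$ is in that of $S_n$. Hence $M_n\ge n$.

Let $g_n=\sup_{k\ge n}(S_k1/M_k)$. Dividing the inequality $S_k1\le TS_k1+1$ by $M_k$ and taking the supremum over $k\ge n$, we get
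\begin{equation}\label{gn}
g_n\le Tg_n+\frac1n,\qquad \|g_n\|_\infty=1 .
\end{equation}
The functions $g_n$ decrease to a Borel function $g:E\to[0,1]$. By dominated convergence $Tg_n\downarrow Tg$, and so $g\le Tg$.

Suppose that $Tg\equiv0$. By Dini's theorem the continuous functions $Tg_n$ tend to $0$ uniformly on $K$, so $\delta_n:=\|1_Kg_n\|_\infty\to0$ by \eqref{gn}. Inserting $g_n\le\delta_n+1_{K^c}$ into the term $Tg_n$ in \eqref{gn} and using \eqref{K}, we find
\[
1=\|g_n\|_\infty\le(1+\lambda_0)\delta_n+\frac12+\frac1n ,
\]
which is false for large $n$.
\end{proof}

\begin{lem}\label{int}
The function $g$ of Lemma \ref{sub} satisfies $\int_Eg\,dm\le2m(K)<\infty$.
\end{lem}

\begin{proof}
For Borel $f\ge0$ put $Qf=1_{K^c}Tf$. By \eqref{K} and symmetry,
\[
Q1_{K^c}\le\frac12\,1_{K^c},\qquad \int_EQf\,dm=\int_Ef\,T1_{K^c}\,dm\le\frac12\int_Ef\,dm .
\]
We have both $g\le1_K+1_{K^c}$ and $g\le1_K+Qg$, so by induction
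\[
g\le\sum_{k=0}^nQ^k1_K+2^{-n}1_{K^c},\qquad n\ge0 .
\]
Hence $g\le\sum_{k\ge0}Q^k1_K$, and the integral of this sum is at most $\sum_{k\ge0}2^{-k}m(K)$.
\end{proof}

Irreducibility enters only through the following standard fact.

\begin{lem}\label{irr}
Let $u:E\to[0,\infty)$ be a Borel function with $p_tu=e^{-\lambda_0t}u$ a.e.\ for each $t>0$. Then $u=0$ a.e.\ or $u>0$ a.e.
\end{lem}

\begin{proof}
Let $B=\{u=0\}$. Almost everywhere on $B$ we have $p_tu=0$, and therefore $p_t1_{B^c}=0$. By symmetry, $p_t1_B=0$ a.e.\ on $B^c$. Thus $p_t(1_Bf)=1_Bp_t(1_Bf)=1_Bp_tf$ a.e.\ for bounded Borel $f$, and (I) applies.
\end{proof}

\begin{prop}\label{gs}
There is a ground state $\phi_0$ which is bounded, continuous, $m$-integrable and strictly positive on $E$. It satisfies
\begin{equation}\label{eig}
p_t\phi_0(x)=e^{-\lambda_0t}\phi_0(x),\qquad t\ge0,\ x\in E.
\end{equation}
\end{prop}

\begin{proof}
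Being bounded and integrable, $g$ lies in $L^2(E;m)$. From $0\le g\le Tg$ and $\|Tg\|_2\le\|g\|_2$ it follows that $Tg=g$ a.e. The function $Tg$ is bounded, continuous and not identically zero, so $\|Tg\|_2>0$. By \eqref{spec}, $\phi_0=Tg/\|Tg\|_2$ is a bounded, continuous, integrable ground state, and \eqref{eig} holds a.e.\ for each $t$. Both sides of \eqref{eig} are continuous, so it holds everywhere.

By Lemma \ref{irr}, $\phi_0>0$ a.e. Given $x\in E$, choose $t>0$ with $p_t1(x)>0$. Then $p_t\phi_0(x)>0$ by \eqref{ac}, and $\phi_0(x)>0$ by \eqref{eig}.
\end{proof}

\section{Quasi-stationary distribution}

We keep the assumptions of Section 2, and $\phi_0$ is the function of Proposition \ref{gs}. The next lemma serves for the uniqueness of both the ground state and the QSD.

\begin{lem}\label{simple}
Let $u\in L^1(E;m)\cup L^2(E;m)$ satisfy $p_tu=e^{-\lambda_0t}u$ a.e.\ for each $t>0$. Then $u$ is a.e.\ equal to a constant multiple of $\phi_0$.
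\end{lem}

\begin{proof}
Since $\phi_0$ is bounded and integrable, $u\phi_0$ is integrable. After subtracting a multiple of $\phi_0$ from $u$, we may assume that $\int_Eu\phi_0\,dm=0$. We have $p_t(u^+)\ge(p_tu)^+=e^{-\lambda_0t}u^+$ a.e., while symmetry and \eqref{eig} give
\[
\int_E\phi_0\,p_t(u^+)\,dm=\int_E\phi_0\,e^{-\lambda_0t}u^+\,dm<\infty .
\]
As $\phi_0>0$, this forces $p_t(u^+)=e^{-\lambda_0t}u^+$ a.e. By Lemma \ref{irr}, either $u\le0$ a.e.\ or $u>0$ a.e. Together with $\int_Eu\phi_0\,dm=0$, this leaves only $u=0$ a.e.
\end{proof}

\begin{thm}[Takeda \cite{T-Q}]\label{main}
Let $X$ be an explosive SMP in Class (T). Then $\lambda_0>0$, and there is a ground state $\phi_0$, unique up to sign, which can be chosen bounded, continuous, $m$-integrable and strictly positive. The measure $\nu^{\phi_0}$ in \eqref{nu} is a QSD of $X$, and there is no other.
\end{thm}

\begin{proof}
The assertions on $\phi_0$ follow from Proposition \ref{gs}, \eqref{spec} and Lemma \ref{simple}.

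\emph{Existence.} By symmetry and \eqref{eig}, $\int_E\phi_0\,p_t1_B\,dm=e^{-\lambda_0t}\int_B\phi_0\,dm$, that is,
\[
\bP_{\nu^{\phi_0}}(X_t\in B)=e^{-\lambda_0t}\nu^{\phi_0}(B),\qquad B\in\sB(E).
\]
Dividing by the same identity for $B=E$ gives \eqref{qsd}. If $\lambda_0$ were $0$, the case $B=E$ would give $p_t1=1$ a.e.\ for each $t>0$, hence everywhere by (II), and $X$ would not be explosive.

\emph{Uniqueness.} Let $\mu$ be any QSD. By \eqref{qsd},
\begin{equation}\label{mu}
\int_Ep_tf\,d\mu=\bP_\mu(t<\zeta)\int_Ef\,d\mu
\end{equation}
for all bounded Borel $f$. Since $\phi_0$ is bounded and strictly positive, the choice $f=\phi_0$ shows that $\bP_\mu(t<\zeta)=e^{-\lambda_0t}$. By \eqref{mu} and \eqref{ac}, $\mu$ vanishes on $m$-null sets, so it has a density $u\in L^1(E;m)$. By symmetry, \eqref{mu} with $f=1_B$ now reads
\[
\int_Bp_tu\,dm=e^{-\lambda_0t}\int_Bu\,dm,\qquad B\in\sB(E).
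\]
Lemma \ref{simple} shows that $u$ is a multiple of $\phi_0$, and $\mu(E)=1$ gives $\mu=\nu^{\phi_0}$.
\end{proof}

\begin{rem}\label{weak}
Condition (III) was used only to obtain \eqref{K}. Any constant $\theta<1$ serves there as well as $1/2$, the bound in Lemma \ref{int} becoming $m(K)/(1-\theta)$. Theorem \ref{main} therefore remains true when (III) is weakened to
\begin{equation}\label{one}
\|R_11_{K^c}\|_\infty<\frac1{1+\lambda_0}\quad\text{for some compact set }K.
\end{equation}
\end{rem}

Examples of processes in Class (T) are given in \cite[Section 3]{T-Q}. We close with a process outside that class to which the proof still applies.

\begin{exmp}
Let $W$ be Brownian motion on $\bR^d$ started at $0$, and let $X$ be Brownian motion killed at rate $1$ while it is outside the closed ball $B_r$ of radius $r$ about the origin. This is an explosive SMP with respect to Lebesgue measure, and it inherits (I) and (II) from Brownian motion because the killing rate is bounded. For every compact set $K$,
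\[
R_11_{K^c}(x)\ge\int_0^\infty e^{-2t}\,\bP(x+W_t\notin K)\,dt\longrightarrow\frac12\qquad(|x|\to\infty),
\]
so (III) fails. On the other hand, splitting the path at the first entrance time into $B_r$, we obtain for $L>r$
\[
\|R_11_{B_L^c}\|_\infty\le\frac12+\int_0^\infty e^{-t}\,\bP(|W_t|>L-r)\,dt\longrightarrow\frac12\qquad(L\to\infty).
\]
Test functions supported in $B_r$ show that $\lambda_0=O(r^{-2})$. For large $r$ we thus have $\lambda_0<1$, so \eqref{one} holds and $X$ has a unique QSD.
\end{exmp}

\begin{thebibliography}{99}

\bibitem{BCOV} Bena\"im, M., Champagnat, N., O\c{c}afrain, W., Villemonais, D.: Degenerate processes killed at the boundary of a domain, arXiv:2103.08534.

\bibitem{BCOV2} Bena\"im, M., Champagnat, N., O\c{c}afrain, W., Villemonais, D.: Quasi-compactness criterion for strong Feller kernels with an application to quasi-stationary distributions, preprint (2022).

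\bibitem{CKK} Chen, Z.-Q., Kim, D., Kuwae, K.: $L^p$-independence of spectral radius for generalized Feynman--Kac semigroups, Math. Ann. {\bf 374}, 601--652 (2019).

\bibitem{FGM} Fonte Sanchez, C., Gabriel, P., Mischler, S.: On the Krein--Rutman theorem and beyond, arXiv:2305.06652.

\bibitem{F} Fukushima, M.: A note on irreducibility and ergodicity of symmetric Markov processes, Lecture Notes in Physics {\bf 173}, Springer, 200--207 (1982).

\bibitem{FOT} Fukushima, M., Oshima, Y., Takeda, M.: Dirichlet Forms and Symmetric Markov Processes, 2nd ed., de Gruyter (2010).

\bibitem{GNW} Guillin, A., Nectoux, B., Wu, L.: Quasi-stationary distribution for strongly Feller Markov processes by Lyapunov functions and applications to hypoelliptic Hamiltonian systems, J. Eur. Math. Soc. {\bf 26}, 3047--3090 (2024).

\bibitem{KS} Kaleta, K., Schilling, R. L.: Quasi-ergodicity of compact strong Feller semigroups on $L^2$, arXiv:2304.12834.

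\bibitem{M} Matsuura, K.: Compactness of semigroups of explosive symmetric Markov processes, arXiv:1808.01799.

\bibitem{RS} Reed, M., Simon, B.: Methods of Modern Mathematical Physics IV: Analysis of Operators, Academic Press (1978).

\bibitem{T-G} Takeda, M.: A variational formula for Dirichlet forms and existence of ground states, J. Funct. Anal. {\bf 266}, 660--675 (2014).

\bibitem{T-I} Takeda, M.: Criticality and subcriticality of generalized Schr\"odinger forms, Illinois J. Math. {\bf 58}, 251--277 (2014).

\bibitem{T-C} Takeda, M.: Compactness of symmetric Markov semigroups and boundedness of eigenfunctions, Trans. Amer. Math. Soc. {\bf 372}, 3905--3920 (2019).

\bibitem{T-Q} Takeda, M.: Existence and uniqueness of quasi-stationary distributions for symmetric Markov processes with tightness property, J. Theoret. Probab. {\bf 32} (2019), doi:10.1007/s10959-019-00878-0. Statement numbers refer to arXiv:1901.00645.

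\bibitem{V} Villemonais, D.: Quasi-compactness for dominated kernels with application to quasi-stationary distribution theory, arXiv:2510.19573.

\end{thebibliography}

\end{document}
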